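\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\req}[1]{Eq.\,(\ref{#1})}

\begin{document}

\title[Optimal error bounds at all orders]{Langevin equations in the small-mass limit:\\ Optimal error bounds at all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the hierarchy of approximations that Birrell and Wehr constructed for the position of a Langevin particle of small mass $m$ with state-dependent drag and noise. We show that the $L^p$ error at level $\ell$ is at most $(Cm\ell)^{\ell/2}$ at fixed times and $(Cm(\ell+\log(1/m)))^{\ell/2}$ in the supremum norm, with $C$ independent of $\ell$. Once $\ell$ reaches order $1/m$, the error is at most $e^{-c/m}$. All three bounds are optimal up to the values of the constants. In particular, the hierarchy can fail to converge as $\ell\to\infty$ at every small mass. We then give a modified hierarchy, of the same form, that does converge: its error is at most $(Cm\log(1/m))^{\ell/2}$ for all $\ell$. At each fixed level, we extend the $L^p$ rates to a class of polynomially growing forces.
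\end{abstract}
\maketitle

\section{Introduction}
A particle of mass $m$ that is subject to drag and thermal noise is described, in the simplest case, by the stochastic differential equation (SDE)
\[
dq^m_t=v^m_tdt,\qquad m\,dv^m_t=-\gamma v^m_tdt+\sigma dW_t .
\]
As $m\to0$ the position approaches the solution of a first-order, homogenized SDE; see \cite{Nelson} for the classical theory. When the drag depends on the position, the limit contains a noise-induced drift \cite{HMVW,HHV}, and the $L^p$ error is $O(m^{1/2})$ \cite{BW18}. Recent work on this first approximation includes convergence in law uniformly in time \cite{XZ} and a central limit theorem for the error \cite{LXYZ}.

Birrell and Wehr \cite{BW20} went beyond the first approximation. They built a hierarchy of SDEs whose $\ell$th level is accurate to order $m^{\ell/2}$. Their estimates are for fixed $\ell$, and they lose a factor $m^{-\epsilon}$ in the supremum norm. We know of no later improvement for the higher levels. In this paper we find the worst-case error of the hierarchy as a function of both $m$ and $\ell$. It turns out that there is a limit to the attainable accuracy, and we show how to remove it.

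\subsection{The Langevin Equation and the Approximation Hierarchy}
In terms of the momentum $u^m=mv^m\in\mathbb R^n$, the system under study is
\begin{equation}\label{langevin}
dq^m_t=\frac1m u^m_tdt,\qquad du^m_t=\Big(F(t,q_t^m)-\frac1m\gamma(t,q_t^m)u^m_t\Big)dt+\sigma(t,q^m_t)dW_t,
\end{equation}
with $q^m_0=q_0$, on a fixed interval $[0,T]$. The matrix $\gamma$, called $\tilde\gamma$ in \cite{BW20}, may have an antisymmetric (magnetic) part. Until Section \ref{sec:unbounded} we work under the assumptions in Appendix \ref{app:assump}, which follow from those of the main theorem of \cite{BW20}.

Let $g=\gamma^{-1}$, write $D_qg[v]$ for its derivative in the direction $v$, and let $H=H(t,q)$ be the symmetric bilinear map with
\[
H(u,u)=\int_0^\infty D_qg[e^{-s\gamma}u]\,e^{-s\gamma}u\,ds .
\]
The homogenized drift and diffusion are $b=gF+\sum_jH(\sigma_j,\sigma_j)$ and $\tilde\sigma=g\sigma$, where $\sigma_j$ are the columns of $\sigma$. Define the following functions of $(t,q,u)$:
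\begin{equation}\label{KAB}
\begin{gathered}
K=gu+H(u,u),\qquad B=2H(u,\sigma),\\
A=\partial_tK+2H(u,F)+m^{-1}D_qH[u](u,u).
\end{gathered}
\end{equation}
For a continuous adapted process $y$ with $y_0=q_0$, let $u[y]$ solve the second equation in (\ref{langevin}) with $y$ in place of $q^m$ and with initial value $u_0^m$. Put
\begin{equation}\label{N}
\begin{split}
N_t[y]={}&K(0,q_0,u^m_0)-K(t,y_t,u_t[y])\\
&+\int_0^tA(s,y_s,u_s[y])ds+\int_0^tB(s,y_s,u_s[y])dW_s .
\end{split}
\end{equation}
This is the remainder $\sqrt mR^m_t[y]$ of \cite{BW20}. The levels $q^{\ell,m}$ of the hierarchy solve
\begin{equation}\label{forced}
x_t=q_0+\int_0^tb(s,x_s)ds+\int_0^t\tilde\sigma(s,x_s)dW_s+N_t,
\end{equation}
with $N=0$ for $\ell=1$ and $N=N[q^{\ell-1,m}]$ for $\ell\geq2$.

Throughout, $\|\cdot\|_p$ is the $L^p(\Omega)$ norm and
\[
L=\log(1/m),\quad X^*_t=\sup_{s\le t}|X_s|,\quad \|X\|_{p,\tau}=\|X^*_\tau\|_p,\quad [X]_p=\sup_{t\le T}\|X_t\|_p .
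\]
We always take $m\le m_0$. Unless we say otherwise, the positive constants $C,c,m_0$ depend only on the bounds in the assumptions, on $T$, and on the exponent $p$ when one is present. In particular they do not depend on $m$ or on the level. They may change from line to line.

\subsection{Established Results}
The main theorem of \cite[Section 3.3]{BW20} states that for each fixed $\ell\geq1$, $p>0$ and $\epsilon>0$,
\begin{equation}\label{BW}
[q^m-q^{\ell,m}]_p=O(m^{\ell/2}),\qquad \|q^m-q^{\ell,m}\|_{p,T}=O(m^{\ell/2-\epsilon}).
\end{equation}
For unbounded forces, \cite[Theorem 4.1]{BW20} gives the second rate in probability. Each step in the proof of (\ref{BW}) increases the exponent $p$, and the dependence of the constants on $\ell$ is not controlled.

\subsection{Summary of New Results}
In Theorem \ref{thm:upper} we prove that, for all $\ell\ge1$ at once,
\begin{equation}\label{main}
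[q^m-q^{\ell,m}]_p\le(Cm\ell)^{\ell/2},\qquad \|q^m-q^{\ell,m}\|_{p,T}\le\big(Cm(\ell+L)\big)^{\ell/2},
\end{equation}
and that both errors are at most $e^{-c/m}$ when $\ell$ is of order $1/m$ or larger.

Theorem \ref{thm:lower} gives matching lower bounds in the whole range of $\ell$. For one smooth system, the inequalities (\ref{main}) can be reversed for $\ell\le\kappa/m$, and no level has error smaller than $e^{-C/m}$.

In Theorem \ref{thm:conv} we cut off $K$ at momenta of size $\sqrt{mL}$. The resulting hierarchy is again of the form (\ref{forced}), and it satisfies
\[
\|q^m-\hat q^{\ell,m}\|_{p,T}\le(CmL)^{\ell/2}\quad\text{for all }\ell\geq1 .
\]
It therefore recovers the Langevin trajectory at a fixed small mass. Unbounded forces are treated in Section \ref{sec:unbounded}.

The hierarchy and the bootstrapping strategy are due to \cite{BW20}, and the quadratic term in $K$ goes back to \cite{HMVW}. The factor $\sqrt L$ is familiar from maximal inequalities for Ornstein--Uhlenbeck processes \cite{GP,CvW}. Obtaining exponential accuracy from a number of steps inversely proportional to the small parameter is Neishtadt's idea in deterministic averaging \cite{Neishtadt}. In contrast with that theory, no analyticity is needed here.

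\section{Outline of the Argument in One Dimension}
This section is only motivation. Take $n=1$ and $\sigma=\gamma$. Then the coefficient of $dW$ in $dq^{\ell,m}$ is exactly
\[
\prod_{k=1}^{\ell-1}(-\partial_qK)\big(q^{k,m},u[q^{k,m}]\big),\qquad \partial_qK\approx g'u,
\]
while $q^m$ has no martingale part. So each step multiplies the error by roughly the current momentum, and the error at level $\ell$ behaves like $|u^m_t|^\ell$. The momentum is nearly Gaussian, with variance of order $m$, and it decorrelates over times of order $m$. Gaussian moments give the first bound in (\ref{main}), and a maximum over $T/m$ time windows gives the second. With probability about $e^{-C/m}$ the momentum is of order one, and the iteration no longer contracts.

For the upper bounds we stop all momenta at the size $\sqrt m\rho$. One step is then Lipschitz in a \emph{single} $L^p$ norm, with constant $C\sqrt m\rho$, and can be iterated indefinitely. Summing over $\rho$ removes the stopping. The lower bounds for $\ell\le\kappa/m$ come from the product above.

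\section{Error Bounds for Bounded Forcing}

\subsection{The Remainder as a Corrector}
The space-time generator of (\ref{langevin}) is
\[
\mathcal L\varphi=\partial_t\varphi+\frac1mD_q\varphi[u]+D_u\varphi\Big[F-\frac1m\gamma u\Big]+\frac12\sum_jD_u^2\varphi[\sigma_j,\sigma_j].
\]
Differentiating $H(e^{-s\gamma}u,e^{-s\gamma}u)$ at $s=0$ gives $2H(\gamma u,u)=D_qg[u]u$. Hence
\begin{equation}\label{corrector}
A=u/m+\mathcal LK-b,\qquad B=(D_uK)\sigma-\tilde\sigma .
\end{equation}
By (\ref{corrector}) and It\^o's formula, $q^m$ solves \req{forced} with $N=N[q^m]$.

It is convenient to give the true solution the index $0$. We write $y^0=q^m$, $y^k=q^{k,m}$ for $k\ge1$, and
\begin{gather*}
u^k=u[y^k],\qquad z^k=u^k/\sqrt m,\qquad \delta^k=y^k-y^0,\qquad \eta^k=z^k-z^0,\\
Z^k=1+|z^0|+|z^k|,\qquad D^k=Z^k|\delta^k|+|\eta^k| .
\end{gather*}

\subsection{Moment and Lipschitz Estimates}
\begin{lemma}\label{lem:z}
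Let $z=u[y]/\sqrt m$. With constants independent of $y$, $r\geq2$, $\rho$ and $a$:
\begin{enumerate}
\item[(a)] $[z]_r\le C\sqrt r$ and $\|z\|_{r,T}\le C\sqrt{r+L}$.
\item[(b)] $P(z_T^*\ge\rho)\le e^{-c\rho^2}$ for $\rho\ge C\sqrt L$.
\item[(c)] $E\exp\big(a\int_0^T|z|^2dt\big)\le e^{Ca}$ for $0\le a\le c/m$.
\item[(d)] $\big\|\int_0^T|z|^4dt\big\|_r\le C(1+\sqrt m\,r^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is Lemma \ref{lem:linear} with $f_1=\sqrt mF$ and $f_2=\sigma$. Markov's inequality with $r=c\rho^2$ gives (b). For $s=2,4$, It\^o's formula for $m|z|^s$ and Young's inequality yield
\[
\lambda\int_0^T|z|^sdt\le C+M_T,\qquad M=s\sqrt m\int|z|^{s-2}z\cdot\sigma dW .
\]
If $s=2$ then $\langle M\rangle_T\le Cm\int_0^T|z|^2dt$. So for $0\le a\le c/m$,
\[
\frac{a\lambda}2\int_0^T|z|^2dt\le Ca+aM_T-\frac{a^2}2\langle M\rangle_T .
\]
Exponentiating gives (c), since a stochastic exponential is a supermartingale. If $s=4$, then (a) and (\ref{zakai}) give $\|M_T\|_r\le C\sqrt m\,r^2$, which proves (d).
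\end{proof}

Let $x,\bar x$ solve \req{forced} with forcings $N,\bar N$. The coefficients $b,\tilde\sigma$ are bounded and Lipschitz. The Burkholder--Davis--Gundy (BDG) and Gronwall inequalities therefore give, for every stopping time $\tau\le T$,
\begin{equation}\label{stab}
\|x-\bar x\|_{p,\tau}\le C\|N-\bar N\|_{p,\tau},\qquad [x-\bar x]_p\le C[N-\bar N]_p .
\end{equation}
Here $C$ is locally uniform in $p\ge2$. Lemma \ref{lem:z}(a) and BDG show that
\begin{equation}\label{Nbound}
[N[y]]_p\le C\sqrt m,\qquad \|N[y]\|_{p,T}\le C\sqrt{mL},
\end{equation}
uniformly in $y$. Consequently, for all $k\ge1$,
\begin{equation}\label{apriori}
[\delta^k]_p\le C\sqrt m,\qquad \|\delta^k\|_{p,T}\le C\sqrt{mL}.
\end{equation}

Let $\Delta$ denote the difference between the values of a function at $(t,y^k_t,u^k_t)$ and at $(t,y^0_t,u^0_t)$. From (\ref{KAB}),
\begin{equation}\label{lip}
|\Delta K|\le C\sqrt m(1+\sqrt mZ^k)D^k,\quad |\Delta A|\le C\sqrt m(Z^k)^2D^k,\quad |\Delta B|\le C\sqrt mD^k .
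\end{equation}
Also, $\eta^k$ starts at zero and solves the linear equation (\ref{linear}) with $\Gamma=\gamma(t,y^k)$, $f_1=-(\Delta\gamma)z^0+\sqrt m\Delta F$ and $f_2=\Delta\sigma$. These satisfy
\begin{equation}\label{f12}
|f_1|\le C(1+|z^0|)|\delta^k|,\qquad |f_2|\le C|\delta^k| .
\end{equation}

The next lemma controls all levels on one event.
\begin{lemma}\label{lem:good}
There are $C_0\ge1\geq c_0>0$ with the following property. For $C_0\sqrt L\le\rho\le c_0/\sqrt m$ there is an event $\Omega_\rho$, with $P(\Omega_\rho^c)\le e^{-c\rho^2}$, on which $(z^k)_T^*<\rho$ for every $k$, and such that
\[
\|1_{\Omega_\rho}(\delta^\ell)^*_T\|_p\le(C\sqrt m\rho)^\ell\quad\text{for all }\ell\ge1,\ p\geq2 .
\]
Only $C$ depends on $p$, and no constant depends on $\rho$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:z}(c) there is $C_1$ with $P(\int_0^T|z^k|^2dt\ge C_1)\le e^{-c/m}$ for all $k$. Put $C_2=2C_1+2T$ and
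\[
G_0=\Big\{(z^0)_T^*<\frac\rho2,\ \int_0^T|z^0|^2dt<C_1\Big\},\qquad
G_k=\Big\{(z^k)_T^*<\rho,\ \int_0^T|z^k|^2dt<C_2\Big\}
\]
for $k\geq1$. Let $\Omega_\rho=\bigcap_{k\ge0}G_k$. For $C_0$ large, Lemma \ref{lem:z}(b) gives $P(G_k^c)\le2e^{-c\rho^2}$.

Let $\tau_k$ be the minimum of $T$ and the first time at which $|z^j_t|=\rho$ or $\int_0^t|z^j|^2ds=C_2$ for some $0\le j<k$. Since (\ref{f12}) does not involve $z^k$, and $\rho\ge\sqrt L$, Lemma \ref{lem:linear} gives
\begin{equation}\label{eta}
\|\eta^k\|_{p,\tau_k}\le C\rho\|\delta^k\|_{p,\tau_k}.
\end{equation}
Up to time $\tau_{k+1}\le\tau_k$ we have $Z^k\le3\rho\le3/\sqrt m$ and $\int(Z^k)^2dt\le C$. So (\ref{stab}), (\ref{lip}) and BDG imply
\[
\|\delta^{k+1}\|_{p,\tau_{k+1}}\le C\sqrt m\|D^k\|_{p,\tau_{k+1}}\le C\sqrt m\rho\|\delta^k\|_{p,\tau_k}.
\]
Starting from (\ref{apriori}) we obtain $\|\delta^k\|_{p,\tau_k}\le(C\sqrt m\rho)^k$. As $\tau_k=T$ on $\Omega_\rho$, this is the asserted error bound.

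It remains to bound $P(\Omega_\rho^c)$. Choose $c_0$ so that $C\sqrt m\rho\le1/2$ when $p=2$. On $G_0\cap\dots\cap G_{k-1}\cap G_k^c$ we have $\tau_k=T$ and $(\eta^k)^*_T>1$. By (\ref{eta}), this event has probability at most $C\rho2^{-k}$. Its probability is also at most $2e^{-c\rho^2}$. Taking the geometric mean of the two bounds and summing over $k$ gives
\[
P(\Omega_\rho^c)\le 2e^{-c\rho^2}+C\sqrt\rho\,e^{-c\rho^2/2}.
\]
Since $\rho\geq\sqrt L$ is large, the claim follows with a smaller $c$.
\end{proof}

\subsection{Bounds at All Levels of the Hierarchy}
\begin{theorem}\label{thm:upper}
Assume the conditions in Appendix \ref{app:assump} and let $p>0$. There are $C,m_0>0$ such that, for all $m\le m_0$ and all $\ell\ge1$,
\begin{align}
\sup_{t\le T}E\big[|q^m_t-q^{\ell,m}_t|^p\big]^{1/p}&\le(Cm\ell)^{\ell/2},\label{up1}\\
E\Big[\sup_{t\le T}|q^m_t-q^{\ell,m}_t|^p\Big]^{1/p}&\le\big(Cm(\ell+\log(1/m))\big)^{\ell/2}.\label{up2}
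\end{align}
For each $\kappa>0$ there is $c>0$ such that, for small $m$, both left-hand sides are at most $e^{-c/m}$ whenever $\ell\ge\kappa/m$. With probability at least $1-e^{-c/m}$, $q^{\ell,m}\to q^m$ uniformly on $[0,T]$ as $\ell\to\infty$.
\end{theorem}
\begin{proof}
We may assume $p\ge2$.

\emph{High levels.} Apply Lemma \ref{lem:good} with $\rho$ a small multiple of $m^{-1/2}$, so that $\|1_{\Omega_\rho}(\delta^\ell)_T^*\|_p\le e^{-\ell}$. Summation over $\ell$ shows that the hierarchy converges a.s.\ on $\Omega_\rho$. On the complement use H\"older's inequality and (\ref{apriori}). This gives $\|\delta^\ell\|_{p,T}\le e^{-\ell}+e^{-c/m}$, which proves the last two assertions.

\emph{Proof of (\ref{up2}).} Fix a small $c_1>0$. If $\ell\ge c_1/m$, then (\ref{up2}) follows from (\ref{apriori}) by taking $C\ge1/c_1$. Otherwise put $\rho_j=jC_0\sqrt{\ell+L}$, and let $J$ be the largest index with $\rho_J\le c_0/\sqrt m$. Then $J\ge1$ and $\rho_J\ge c_0/(2\sqrt m)$. The events $\Omega_{\rho_1}$, $\Omega_{\rho_{j+1}}\setminus\Omega_{\rho_j}$ for $j<J$, and $\Omega^c_{\rho_J}$ cover $\Omega$. H\"older's inequality, Lemma \ref{lem:good} with exponent $2p$, and (\ref{apriori}) give
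\[
\|\delta^\ell\|_{p,T}\le(C\sqrt m\rho_1)^\ell\Big(1+\sum_{j\ge1}\big((j+1)e^{-cj^2}\big)^\ell\Big)+e^{-c/m}.
\]
The sum is at most $(\sum_j(j+1)e^{-cj^2})^\ell\le C^\ell$. The inequality $e^{-x}\le(a/x)^a$, for $a,x>0$, bounds the last term by $(Cm\ell)^{\ell/2}$.

\emph{Proof of (\ref{up1}).} By (\ref{up2}) we may assume $\ell\le L$. Let $r=4p\ell$ and $1/p_j=1/(2p)+j/r$, so that $p_j\in[p,2p]$ for $0\le j\le2\ell$. Since $r\le4pL$, Lemma \ref{lem:z} gives
\[
[Z^k]_r\le C\sqrt\ell,\qquad \sqrt m[Z^k]_r+\Big\|\Big(\int_0^T(Z^k)^4dt\Big)^{1/2}\Big\|_r\le C .
\]
The first bound, H\"older's inequality, (\ref{f12}) and Lemma \ref{lem:linear} imply $[D^k]_{p_{j+1}}\le C\sqrt\ell\,[\delta^k]_{p_j}$. Next use (\ref{lip}) and
\[
\int_0^T(Z^k)^2D^kdt\le\Big(\int_0^T(Z^k)^4dt\Big)^{1/2}\Big(\int_0^T(D^k)^2dt\Big)^{1/2}.
\]
The second bound, with the H\"older, Minkowski and BDG inequalities, gives
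\[
\big[N[y^k]-N[y^0]\big]_{p_{j+2}}\le C\sqrt m\,[D^k]_{p_{j+1}}.
\]
By (\ref{stab}), $[\delta^{k+1}]_{p_{2k}}\le C\sqrt{m\ell}\,[\delta^k]_{p_{2k-2}}$ for $1\le k<\ell$. The constant is uniform because all exponents lie in $[p,2p]$. Iterating from (\ref{apriori}) proves (\ref{up1}).
\end{proof}

\section{Optimality of the Error Bounds}
In this section $F=0$, $q_0=u^m_0=0$, and the coefficients are time-independent and smooth, with bounded derivatives. Constants may depend on the chosen coefficients.

\subsection{Levels up to Order $1/m$}\label{sec:1d}
Take any system with
\begin{equation}\label{class}
n=1,\qquad \sigma=\gamma,\qquad \gamma(0)=1,\qquad \gamma'(0)\ne0 .
\end{equation}
Then $\tilde\sigma=1$ and $K=gu+Hu^2$, with $H=gg'/2$. Write $d\delta^k=\alpha^kdt+\beta^kdW$, so that $\beta^1=1$ and $\alpha^1=b(y^1)-u^0/m$. Apply It\^o's formula to $K(y^k,u^k)$, and use (\ref{corrector}) and $dy^k-u^kdt/m=d\delta^k-\eta^kdt/\sqrt m$. With subscripts denoting derivatives evaluated at $(y^k,u^k)$, the result is
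\begin{gather}
\beta^{k+1}=-K_q\beta^k,\qquad \alpha^{k+1}=-K_q\alpha^k+\iota^k,\label{rec}\\
\iota^k=b(y^{k+1})-b(y^k)+(1+K_q)\frac{\eta^k}{\sqrt m}-\frac12K_{qq}(\beta^k)^2-K_{qu}\sigma(y^k)\beta^k .\notag
\end{gather}

\begin{lemma}\label{lem:drift}
If $m(\ell+L)\le1$, then
\[
[\alpha^\ell]_2\le m^{-1}(Cm\ell)^{\ell/2},\qquad \|\alpha^\ell\|_{2,T}\le m^{-1}(Cm(\ell+L))^{\ell/2}.
\]
\end{lemma}
\begin{proof}
Let $(\mathcal M_s,\nu)$ stand for either $([\cdot]_s,\sqrt{m\ell})$ or $(\|\cdot\|_{s,T},\sqrt{m(\ell+L)})$. Note that $m\le\nu^2\le1$. Fix $s\geq2$. We have $|K_q|+|K_{qq}|\le C(|u|+u^2)$ and $|K_{qu}|\le C(1+|u|)$, and Lemma \ref{lem:z} gives $\mathcal M_{4s\ell}(u^k)\le C\nu$. By H\"older's inequality, a product of $j\le2\ell$ factors $K_q$ or $K_{qq}$, taken at any levels, has $\mathcal M_s$ norm at most $(C\nu)^j$. This applies in particular to $\beta^k$, with $j=k-1$.

For $k\le\ell$, Theorem \ref{thm:upper}, (\ref{f12}) and Lemma \ref{lem:linear} give
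\[
\mathcal M_s(\delta^k)\le(C\nu)^k,\qquad \mathcal M_s(\eta^k)\le m^{-1/2}(C\nu)^{k+1}.
\]
Since $\nu^{k-1}\le\nu^{k+1}/m$, it follows that $\mathcal M_4(\iota^k)\le m^{-1}(C\nu)^{k+1}$ for $k<\ell$. This also holds for $\iota^0:=\alpha^1$. By (\ref{rec}), $\alpha^\ell$ is the sum over $0\le k<\ell$ of $\iota^k$ multiplied by $\ell-1-k$ factors $-K_q$. Hence $\mathcal M_2(\alpha^\ell)\le\ell m^{-1}(C\nu)^\ell$.
\end{proof}

\begin{lemma}\label{lem:lower}
Assume (\ref{class}) and let $p>0$. There are $c,\kappa>0$ such that:
\begin{enumerate}
\item[(a)] $[\delta^\ell]_p\ge(cm\ell)^{\ell/2}$ for $1\le\ell\le\kappa/m$.
\item[(b)] $P\big((\delta^\ell)^*_T\ge(cmL)^{\ell/2}\big)\ge1/2$ for $1\le\ell\le L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $g'(0)\neq0$, there are $\theta,c_2>0$ such that
\begin{equation}\label{expand}
|K_q(q,u)|\ge c_2|u|\quad\text{for }|q|,|u|\le\theta .
\end{equation}
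Let $d\zeta=-\zeta dt/m+dW/\sqrt m$, with $\zeta_0=0$. Then $z^k-\zeta$ solves (\ref{linear}) with $\Gamma=\gamma(y^k)$ and
\begin{equation}\label{OU}
|f_1|\le C|y^k||\zeta|,\qquad |f_2|\le C|y^k| .
\end{equation}
In both parts we use the time step $h=m\epsilon^{2\ell}$. The constant $\epsilon\in(0,1)$ is chosen last.

(a) Let $t\le2m$ and $2\le r\le4/m$. Estimating each term of (\ref{N}) and (\ref{forced}) by Lemma \ref{lem:z}(a) and (\ref{zakai}), we find
\[
\|y^k_t\|_r\le C\big(m+\sqrt{mr}+mr+(mr)^{3/2}\big)\le C\sqrt{mr}.
\]
Lemma \ref{lem:linear} on $[0,2m]$ and (\ref{OU}) then give $\|z^k_t-\zeta_t\|_{2\ell}\le C\sqrt m\,\ell$. By Markov's inequality with exponent $2\ell$, the bounds
\[
|y^k_t|\le\theta,\quad |u^k_t|\le\theta,\quad |z^k_t-\zeta_t|\le\sqrt\ell\qquad(1\le k<\ell)
\]
hold outside an event of probability $3\ell(C\kappa)^\ell$. For $t\in[m,2m]$ we have $P(\zeta_t\ge2\sqrt\ell)\ge e^{-C\ell}$, which is more than twice as large if $\kappa$ is small. So (\ref{rec}) and (\ref{expand}) give $\|\beta^\ell_t\|_2\ge c^\ell(m\ell)^{(\ell-1)/2}$ on $[m,2m]$. By the It\^o isometry and Lemma \ref{lem:drift},
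\[
2[\delta^\ell]_2\ge\|\delta^\ell_{m+h}-\delta^\ell_m\|_2\ge(m\ell)^{\ell/2}\epsilon^\ell\big(c^\ell\ell^{-1/2}-(C\epsilon)^\ell\big).
\]
A small $\epsilon$ proves (a) for $p\ge2$. For $p<2$, use $[\delta^\ell]_2\le[\delta^\ell]_p^{\vartheta}[\delta^\ell]_4^{1-\vartheta}$ with the appropriate $\vartheta\in(0,1)$, together with (\ref{up1}).

(b) We work on $[0,\sqrt m]$. By (\ref{forced}) and (\ref{Nbound}), $\|y^k\|_{4,\sqrt m}\le Cm^{1/4}$. Hence $\|z^k-\zeta\|_{2,\sqrt m}\le Cm^{1/4}\sqrt L$. A union bound over $k\le\ell\le L$ and Lemma \ref{lem:drift} give an event $G$, with $P(G)\ge3/4$, on which
\[
|y^k|,|u^k|\le\theta,\qquad |z^k-\zeta|\le1,\qquad |\alpha^\ell|\le m^{-1}(CmL)^{\ell/2}
\]
throughout $[0,\sqrt m]$, for all $1\le k\le\ell$.

Let $\rho=c_3\sqrt L$, with $c_3$ a small absolute constant, and let $\underline\beta=(c_2\sqrt m\rho)^{\ell-1}$. On $G$, the inequality $|\zeta_t|\ge2\rho$ implies $|\beta^\ell_t|\ge\underline\beta$. Define $\hat\beta=\beta^\ell$ where $|\beta^\ell|\ge\underline\beta$, and $\hat\beta=\underline\beta$ elsewhere. Let $M=\int\hat\beta\,dW$. For $t_j=(2j-1)m$, $1\le j\le1/(2\sqrt m)$, consider the $\mathcal F_{t_j+m}$-measurable events
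\[
E_j=\Big\{\inf_{[t_j,t_j+h]}|\zeta|\ge2\rho,\quad \sup_{[t_j,t_j+h]}|M-M_{t_j}|\ge\rho\underline\beta\sqrt h\Big\}.
\]
We bound their conditional probabilities using three facts.
\begin{enumerate}
\item Given $\mathcal F_{t_j-m}$, the variable $\zeta_{t_j}$ is Gaussian with variance $(1-e^{-2})/2$. Whatever its mean, $|\zeta_{t_j}|\ge10\rho$ with probability at least $e^{-C\rho^2}$.
\item On $[t_j,t_j+h]$ we have $\zeta_t=e^{-(t-t_j)/m}(\zeta_{t_j}+I_t)$, where $I$ is a Gaussian martingale, independent of $\mathcal F_{t_j}$, with variance less than $4$. Thus $P(\sup|I|>4\rho)\le2e^{-2\rho^2}$. If $|\zeta_{t_j}|\ge10\rho$ and $\sup|I|\le4\rho$, the first condition in $E_j$ holds.
\item By the Dambis--Dubins--Schwarz theorem, $M-M_{t_j}$ on this interval is a Brownian motion, independent of $\mathcal F_{t_j}$, run for a time of at least $\underline\beta^2h$. Given $\mathcal F_{t_j}$, the second condition in $E_j$ therefore has probability at least $P(|W_1|\ge\rho)\ge2e^{-\rho^2}$.
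\end{enumerate}
It follows that $P(E_j\,|\,\mathcal F_{t_j-m})\ge e^{-C\rho^2}$ with an absolute constant $C$. This is at least $m^{1/4}$ if $c_3$ is small. Hence $P(\bigcup_jE_j)\ge3/4$ for small $m$. On $G\cap E_j$ we have $\hat\beta=\beta^\ell$ on $[t_j,t_j+h]$, and so
\[
2(\delta^\ell)^*_T\ge\rho\underline\beta\sqrt h-hm^{-1}(CmL)^{\ell/2}\ge(mL)^{\ell/2}\epsilon^\ell\big(c^\ell-(C\epsilon)^\ell\big).
\]
A small $\epsilon$ proves (b).
\end{proof}

\subsection{Failure of Convergence at Fixed Mass}\label{sec:trap}
Fix a smooth function $\chi:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. In this subsection $g$ and $H$ denote the scalar functions $g=50-49\chi$ and $H=gg'/2$. In coordinates $q=(w,x)\in\mathbb R^2$, take
\begin{equation}\label{trap}
\gamma=\operatorname{diag}\big(1,1/g(x)\big),\qquad \sigma=\operatorname{diag}\big(1,\chi(w)\big).
\end{equation}

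\begin{lemma}\label{lem:trap}
For the system (\ref{trap}) there is $s_*\in(2,3)$ such that
\[
P\big(|q^m_{ms_*}-q^{\ell,m}_{ms_*}|\ge1\text{ for all }\ell\ge2\big)\ge e^{-C/m}.
\]
\end{lemma}
\begin{proof}
Let $s_*=2+\epsilon$, where $0<\epsilon\le1/2$ and $\epsilon\sup|H'|\le1$. We use the time $s=t/m$ and write $\omega_s=W_{ms}$ and $y^k=(w^k,x^k)$. In this proof $u^k$ denotes the second component of the momentum. The first coordinate has constant coefficients, so
\[
w^1=\omega^1,\qquad w^k_s=w^0_s=\int_0^se^{r-s}\omega^1_rdr\quad(k\ge2).
\]
For the second coordinate we have $du^k=-u^kds/g(x^k)+\chi(w^k)d\omega^2$ and, for $k\geq1$,
\begin{equation}\label{xrec}
\begin{split}
dx^{k+1}={}&mH(x^{k+1})\chi(w^0)^2ds+g(x^{k+1})\chi(w^0)d\omega^2-d\big(g(x^k)u^k+H(x^k)(u^k)^2\big)\\
&+H'(x^k)(u^k)^3ds+2H(x^k)u^k\chi(w^k)d\omega^2 .
\end{split}
\end{equation}
For $i=0,1$ define
\[
X^i_s=\int_0^s\chi(w^i)d\omega^2,\qquad U^i_s=X^i_s-\int_0^se^{r-s}X^i_rdr .
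\]
Let $\mathcal E$ be the event on which all of the following hold:
\begin{gather*}
w^0>2\text{ on }[2,s_*];\qquad X^1<1,\ X^0-U^0<1\text{ on }[0,s_*];\qquad X^0-U^1<1\text{ on }[0,2];\\
X^0_2>-2;\qquad -1<U^0_2<-1/5;\qquad U^1_{s_*}<-4 .
\end{gather*}

\emph{The hierarchy on $\mathcal E$.} Recall that $g=1$ and $H=0$ on $(-\infty,1]$. We follow each process until it first reaches $1$, and use the locality of stochastic integrals. This shows that a.s.\ on $\mathcal E$,
\[
x^0=X^0-U^0<1,\qquad x^1=X^1<1,\qquad u^1=U^1\qquad\text{on }[0,s_*].
\]
Likewise $x^2=X^0-U^1$ on $[0,2]$. This identity persists on $[2,s_*]$, where $\chi(w^0)=0$. Thus $x^2_{s_*}>2$. By induction, $u^k=U^0$ and $x^{k+1}=x^0$ on $[0,2]$ for all $k\ge2$.

Let $k\ge2$. On $[2,s_*]$ all terms containing $\chi(w^0)=\chi(w^k)$ vanish. Since $g\geq1$ and $e^{-1/2}>1/2$, we have $-1<u^k<-1/10$ there. Moreover, (\ref{xrec}) gives
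\[
x^{k+1}_{s_*}=X^0_2-g(x^k_{s_*})u^k_{s_*}-H(x^k_{s_*})(u^k_{s_*})^2+\int_2^{s_*}H'(x^k)(u^k)^3ds .
\]
If $x^k_{s_*}\ge2$, then $g(x^k_{s_*})=50$ and $H(x^k_{s_*})=0$, and so $x^{k+1}_{s_*}\ge-2+5-1=2$. Hence $x^k_{s_*}\ge2$ for all $k\ge2$, whereas $x^0_{s_*}<1$.

\emph{The probability of $\mathcal E$.} Let $\phi^1$ be a nonnegative tent function, supported in $[1,2]$, with $\int_1^2e^{r-2}\phi^1_rdr=9$. Let $\phi^2$ interpolate linearly the values $0,-1,-1,-11$ at the times $0,1,2,s_*$. If $\omega$ is replaced by $\phi$, then $X^1=\phi^2$, $X^0_s=-\min(s,1)$, $X^0-U^0\le0$, and $U^1=U^0$ on $[0,2]$. Also
\[
w^0\ge9e^{-1/2}\text{ on }[2,s_*],\qquad U^0_2=e^{-2}-e^{-1},\qquad U^1_{s_*}\le-10e^{-1/2}.
\]
So all the strict inequalities that define $\mathcal E$ are satisfied by this path.

By Girsanov's theorem there is a measure $\tilde P$ under which $\omega=\phi+\sqrt m\tilde W$, with $\tilde W$ a standard Wiener process. Under $\tilde P$ the processes $w^i,X^i,U^i$ converge to the above deterministic paths as $m\to0$, uniformly in probability. Thus $\tilde P(\mathcal E)\ge1/2$ for small $m$. The Cauchy--Schwarz inequality now gives
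\[
\frac14\le P(\mathcal E)\,E\big[(d\tilde P/dP)^2\big]=P(\mathcal E)\exp\Big(\frac1m\int_0^{s_*}|\dot\phi|^2ds\Big).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:lower}
There is a system in $\mathbb R^3$, with $F=0$ and smooth, diagonal, time-independent $\gamma$ and $\sigma$, that satisfies the assumptions of \cite{BW20} and has the following property. For all $T,p>0$ there are $c,C,\kappa,m_0>0$ such that, for $m\le m_0$ and $1\le\ell\le\kappa/m$,
\[
[q^m-q^{\ell,m}]_p\ge(cm\ell)^{\ell/2},\qquad \|q^m-q^{\ell,m}\|_{p,T}\ge\big(cm(\ell+\log(1/m))\big)^{\ell/2}.
\]
Furthermore $[q^m-q^{\ell,m}]_p\ge e^{-C/m}$ for every $\ell\ge1$. For no $m\le m_0$ does $q^{\ell,m}$ converge to $q^m$ in probability as $\ell\to\infty$.
\end{theorem}
\begin{proof}
Take the direct sum of a system of type (\ref{class}) and the system (\ref{trap}), driven by independent noises. The functions in (\ref{KAB}) split accordingly, and so does the hierarchy. Apply Lemmas \ref{lem:lower} and \ref{lem:trap}. For the supremum norm, use Lemma \ref{lem:lower}(b) when $\ell\le L$ and Lemma \ref{lem:lower}(a) when $\ell>L$.
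\end{proof}

\section{A Convergent Hierarchy}
The fixed-point property of $q^m$ used only the relations (\ref{corrector}). We are therefore free to change $K$ at the large momenta responsible for Lemma \ref{lem:trap}.

\begin{definition}
For a constant $\Lambda\geq1$, let $\rho=\Lambda\sqrt L$, $\theta=\sqrt m\rho$ and
\[
\hat K(t,q,u)=\chi(|u|/\theta)K(t,q,u).
\]
Define $\hat A,\hat B$ from $\hat K$ by (\ref{corrector}), and $\hat N[y]$ from these by (\ref{N}). Put $\hat q^{1,m}=q^{1,m}$, and let $\hat q^{\ell,m}$ solve \req{forced} with $N=\hat N[\hat q^{\ell-1,m}]$.
\end{definition}

In this section $y^k,z^k,\delta^k,\eta^k,Z^k$ refer to the new hierarchy, and constants may depend on $\Lambda$. Lemma \ref{lem:z} and (\ref{f12}) still apply. The price of the cutoff is that $\hat A$ has a large Lipschitz constant where $|z|>\rho$. We account for this with a random clock.

\begin{lemma}\label{lem:clock}
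Let $\Lambda$ be large enough, depending only on the bounds in the assumptions. Given $p\ge2$ and $\ell\geq1$, there is a progressively measurable process $a\ge1$ such that, for $1\le k<\ell$,
\begin{equation}\label{clock}
(Z^k)^2\le Ca\ \text{ if }|z^0|,|z^k|\le\rho,\qquad ma\ge\max(1,|z^0|/\rho)\ \text{ otherwise},
\end{equation}
and such that $\Theta_t=\int_0^ta\,ds$ satisfies $Ee^{2p\Theta_T}\le C^\ell$.
\end{lemma}
\begin{proof}
Let $\kappa\le1$ be small, depending on $p$. If $\ell>\kappa/m$, take $a=(1+|z^0|^2/\rho^2)/m$. Then (\ref{clock}) holds. Since $\rho$ is large, Lemma \ref{lem:z}(c) gives $Ee^{2p\Theta_T}\le e^{C/m}\le C^\ell$.

If $\ell\le\kappa/m$, let $\bar z=\max_{0\le k<\ell}|z^k|$ and take
\[
a=1+\sum_{k=0}^{\ell-1}|z^k|^2+\frac{\bar z^2}{m\rho^2}1_{\bar z>\rho}.
\]
Again (\ref{clock}) holds. H\"older's inequality and Lemma \ref{lem:z}(c) give
\[
E\exp\Big(4p\sum_{k<\ell}\int_0^T|z^k|^2dt\Big)\le C^\ell .
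\]
By the Cauchy--Schwarz inequality, and since $\rho$ is large, it suffices to prove
\begin{equation}\label{occup}
E\exp\Big(\frac cm\int_0^T\bar z^21_{\bar z>\rho}dt\Big)\le C .
\end{equation}

For a small constant $\mu>0$, It\^o's formula bounds the drift of $e^{\mu|z^k|^2}$ by $m^{-1}(C-c|z^k|^2e^{\mu|z^k|^2})$. Put $\psi_k=m^2e^{\mu|z^k|^2}$ and $\Psi=1+\sum_{k<\ell}\psi_k$. Since $m\ell\le1$, we have $\Psi_0\le C$, and the drift of $\Psi$ is at most $C-cm^{-1}\sum_k|z^k|^2\psi_k$.

Suppose that $\mu\Lambda^2\ge4$ and $\bar z>\rho$, so that $e^{3\mu\bar z^2/4}\ge m^{-3}$. The constant $1$ and the terms with $|z^k|\le\bar z/2$ together contribute to $\Psi$ at most
\[
2e^{\mu\bar z^2/4}\le m^2e^{\mu\bar z^2}=\max_k\psi_k .
\]
The remaining terms thus make up at least half of $\Psi$, and $\sum_k|z^k|^2\psi_k\ge\bar z^2\Psi/8$. It follows that
\[
\Psi_t\exp\Big(\frac cm\int_0^t\bar z^21_{\bar z>\rho}ds-Ct\Big)
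\]
is a positive supermartingale. As $\Psi\ge1$, this proves (\ref{occup}).
\end{proof}

\begin{theorem}\label{thm:conv}
Assume the conditions in Appendix \ref{app:assump}, and fix $\Lambda$ as in Lemma \ref{lem:clock}. For every $p>0$ there are $C,m_0>0$ such that
\[
E\Big[\sup_{t\le T}|q^m_t-\hat q^{\ell,m}_t|^p\Big]^{1/p}\le\big(Cm\log(1/m)\big)^{\ell/2}\qquad\text{for all }m\le m_0,\ \ell\ge1 .
\]
In particular, for each small $m$, $\hat q^{\ell,m}\to q^m$ uniformly on $[0,T]$, a.s.\ and in $L^p$.
\end{theorem}
\begin{proof}
Let $p\ge2$, fix $\ell$, and take $a$ from Lemma \ref{lem:clock}. The function $\hat K$ is supported in $|u|\le2\theta$. The functions $D_u^j\hat K$, and their derivatives $D_q$, $D_q^2$, $\partial_t$, $\partial_tD_q$, are $O(\theta^{1-j})$. Since $m\le\theta^2\le1$, (\ref{corrector}) gives the following global Lipschitz constants, up to a factor $C$:
\[
\begin{array}{c|ccc}
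&\hat K&\hat A&\hat B\\\hline
\text{in }q&\theta&\theta/m&1\\
\text{in }u&1&1/m&1/\theta
\end{array}
\]
When $|z^0|,|z^k|\le\rho$ the cutoff is inactive, and (\ref{lip}) holds as well. Put $\hat D^k=\rho|\delta^k|+|\eta^k|$. Combining these facts with (\ref{clock}) and (\ref{f12}), we find for $k<\ell$ that
\begin{equation}\label{hatlip}
\begin{gathered}
|\Delta\hat K|\le C\sqrt m\hat D^k,\qquad |\Delta\hat A|\le C\sqrt m\,a\hat D^k,\qquad |\Delta\hat B|\le C\sqrt{ma}\,\hat D^k,\\
|f_1|\le C\rho(1+ma)|\delta^k| .
\end{gathered}
\end{equation}

Let $\tau_j=T\wedge\inf\{t:\Theta_t\ge j\}$, and define the norm
\[
\mathcal N(X)=\sup_{j\ge1}2^{-j}\|X\|_{2p,\tau_j}.
\]
Both $\int_0^{\tau_j}a|X|dt$ and $(\int_0^{\tau_j}a|X|^2dt)^{1/2}$ are at most $\sum_{i=1}^jX^*_{\tau_i}$. Their $L^{2p}$ norms are therefore at most $2^{j+1}\mathcal N(X)$.

By Lemma \ref{lem:linear}, the part of $\eta^k_t$ driven by $f_1$ is bounded by $C\rho((\delta^k)^*_t+\int_0^ta|\delta^k|ds)$. The part driven by $f_2$ has $\mathcal N$ norm at most $C\sqrt L\,\mathcal N(\delta^k)$. Hence $\mathcal N(\hat D^k)\le C\rho\,\mathcal N(\delta^k)$. Now (\ref{stab}), (\ref{hatlip}) and BDG give
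\[
\mathcal N(\delta^{k+1})\le C\sqrt m\,\mathcal N(\hat D^k)\le C\theta\,\mathcal N(\delta^k).
\]
Since $\mathcal N(\delta^1)\le C\theta$ by (\ref{apriori}), we obtain $\mathcal N(\delta^\ell)\le(C\theta)^\ell$.

Finally, $\tau_j=T$ on $\{j-1\le\Theta_T<j\}$. The H\"older and Markov inequalities give
\[
\|\delta^\ell\|_{p,T}\le\sum_{j\ge1}\|\delta^\ell\|_{2p,\tau_j}P(\Theta_T\ge j-1)^{\frac1{2p}}
\le\mathcal N(\delta^\ell)\big(Ee^{2p\Theta_T}\big)^{\frac1{2p}}\sum_{j\ge1}2^je^{1-j}\le(C\theta)^\ell .\qedhere
\]
\end{proof}

\begin{remark}
If $\Lambda\ge C_0$, the two hierarchies coincide on the event $\Omega_\rho$ of Lemma \ref{lem:good}. By Lemma \ref{lem:lower}(b), the rate in Theorem \ref{thm:conv} is then sharp for $\ell\le L$.
\end{remark}

\section{Extension to Unbounded Forces}\label{sec:unbounded}
We return to the original hierarchy. The first result uses the cutoff method of \cite{HHV}. Its hypotheses hold in the setting of \cite[Theorem 4.1]{BW20}, as is shown in Appendix E of that paper.

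\begin{corollary}
Suppose that, for every $R$, the system agrees on $\{|q|\le R\}$ with one satisfying Appendix \ref{app:assump}, and that $q^{1,m}$ does not explode on $[0,T]$. For every $\epsilon>0$ there are $C,m_0$ such that, for $m\le m_0$, the following holds with probability at least $1-\epsilon$. The processes $q^m$ and $q^{\ell,m}$ all exist on $[0,T]$, and
\[
\sup_{t\le T}|q^m_t-q^{\ell,m}_t|\le(CmL)^{\ell/2}\quad\text{for all }\ell\ge1\text{ simultaneously}.
\]
\end{corollary}
\begin{proof}
The process $y^1$ does not depend on $m$. Choose $R$ with $P((y^1)^*_T\ge R-1)\le\epsilon/2$. For the corresponding bounded system, use Lemma \ref{lem:good} with $\rho=C_0\sqrt L$ and $p=2$. For $M>1$, the probability that $(\delta^\ell)^*_T>(MC\sqrt m\rho)^\ell$ for some $\ell$ is at most $e^{-c\rho^2}+\sum_{\ell\geq1} M^{-2\ell}$. This is less than $\epsilon/2$ for large $M$ and small $m$. Outside the two exceptional events, and for small $m$, all processes of the bounded system stay in $\{|q|<R\}$. By pathwise uniqueness and induction on $\ell$, they agree with those of the original system.
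\end{proof}

Under a one-sided condition on the force, the rates also hold in $L^p$.

\begin{theorem}
Assume the conditions in Appendix \ref{app:assump}, except those on $F$. Let $q_0$ have moments of all orders. Suppose that $F$ is continuous and that, for some $n_0\geq0$ and some $C^1$ function $V\ge0$,
\begin{gather*}
|F(t,x)-F(t,y)|\le C(1+|x|+|y|)^{n_0}|x-y|,\qquad |F(t,x)+\nabla V(x)|\le C(1+|x|),\\
(x-y)\cdot\big((gF)(t,x)-(gF)(t,y)\big)\le C|x-y|^2 .
\end{gather*}
Then, for each fixed $\ell\geq1$ and $p>0$,
\[
[q^m-q^{\ell,m}]_p=O(m^{\ell/2}),\qquad \|q^m-q^{\ell,m}\|_{p,T}=O\big((mL)^{\ell/2}\big).
\]
\end{theorem}

An example is $F=-\nabla(|q|^2-1)^2$, with $\gamma$ a constant multiple of the identity outside a compact set.

\begin{proof}
Here constants may depend on the level and on the moments of $q_0$. Call an $m$-dependent random variable \emph{tame} if it is bounded in every $L^p$, uniformly in $m$. Since $b$ is one-sided Lipschitz and $\tilde\sigma$ is bounded, $(y^1)^*_T$ is tame.

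We first replace (\ref{stab}). Let $x,\bar x$ solve \req{forced}, and put $\xi=N-\bar N$ and $w=x-\bar x-\xi$. Then
\[
w\cdot(b(x)-b(\bar x))\le C|w|^2+|w||b(\bar x+\xi)-b(\bar x)|,\qquad |\tilde\sigma(x)-\tilde\sigma(\bar x)|\le C(|w|+|\xi|).
\]
It\^o's formula for $|w|^2$, BDG and Gronwall's inequality give, for $p\ge4$,
\begin{equation}\label{stab2}
\|w\|_{p,\tau}^p\le CE\int_0^\tau\big((1+|\bar x|+|\xi|)^{n_0+1}|\xi|\big)^pdt .
\end{equation}
If $y^*_T$ is tame, then Lemma \ref{lem:linear} gives Lemma \ref{lem:z}(a) for each fixed $r$, and hence (\ref{Nbound}). By induction and (\ref{stab2}) with $\bar x=y^1$, each $y^k$ with $k\ge1$ exists on $[0,T]$, and $(y^k)_T^*$ is tame.

Next we show that $(y^0)^*_T$ is tame. The process $Y=1+|u^0|^2/2+m(V(y^0)+|y^0|^2)$ satisfies
\[
dY\le\Big(-\frac\lambda m|u^0|^2+C|u^0|(1+|y^0|)+C\Big)dt+u^0\cdot\sigma dW\le CYdt+u^0\cdot\sigma dW .
\]
Since $|u^0|^2\le2Y$, there is no explosion and $Y_T^*$ is tame. So $\sqrt m(y^0)_T^*$ is tame. Let $\tau$ be the minimum of $T$ and the first time at which $|\delta^1|=1$. Applying (\ref{Nbound}) to $y^0$ stopped at $\tau$, and then (\ref{stab2}), gives $\|\delta^1\|_{p,\tau}\le C\sqrt{mL}$ for every $p$. Hence $P(\tau<T)$ decays faster than any power of $m$. Therefore
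\[
(y^0)_T^*\le1+(y^1)_T^*+(y^0)_T^*1_{\tau<T}
\]
is tame.

It follows that (\ref{lip}) and (\ref{f12}) hold with $C$ replaced by a tame variable. The variables $\sqrt m(Z^k)_T^*$ and $\int_0^T(Z^k)^4dt$ are tame too. By (\ref{stab2}), Lemma \ref{lem:linear}, BDG and H\"older's inequality,
\begin{align*}
[\delta^{k+1}]_p&\le C\sqrt m\,[D^k]_{4p}\le C\sqrt m\,[\delta^k]_{8p},\\
\|\delta^{k+1}\|_{p,T}&\le C\sqrt m\,\|D^k\|_{4p,T}\le C\sqrt{mL}\,\|\delta^k\|_{8p,T}.
\end{align*}
The case $\ell=1$ follows from (\ref{Nbound}) and (\ref{stab2}), and induction completes the proof.
\end{proof}

\section{Discussion}
Theorems \ref{thm:upper} and \ref{thm:lower} determine the worst-case error of the Birrell--Wehr hierarchy up to the constants. Its best guaranteed accuracy is exponentially small in $1/m$, and is reached after a number of levels of order $1/m$. The obstruction comes from rare, large momenta, and Theorem \ref{thm:conv} removes it while retaining the homogenized drift and diffusion.

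The lower bounds concern particular systems. They cannot hold for all systems, since $q^{2,m}=q^m$ when the coefficients are constant. We have not characterized the systems that attain them. In particular, the noise in (\ref{trap}) vanishes on part of the space, and we have not proved non-convergence for a system with everywhere nondegenerate noise.

\appendix
\section{Standing Assumptions}\label{app:assump}
The Wiener process $W$ is defined on a filtered probability space satisfying the usual conditions. On $[0,T]\times\mathbb R^n$ we assume the following.
\begin{enumerate}
\item $\gamma$ is $C^3$, and $\xi\cdot\gamma\xi\ge\lambda|\xi|^2$ for some $\lambda>0$ and all $\xi$.
\item $\partial_q^\alpha\gamma$ is bounded for $|\alpha|\le3$, and $\partial_t\partial^\alpha_q\gamma$ is bounded for $|\alpha|\le2$.
\item $F$ and $\sigma$ are bounded, continuous, and Lipschitz in $q$ uniformly in $t$.
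\item $q_0$ and $u^m_0$ are $\mathcal F_0$-measurable, and $|u^m_0|^2\le Cm$.
\end{enumerate}
Since $\|e^{-s\gamma}\|\le e^{-\lambda s}$, the functions $g$ and $H$, and their first derivatives in $t$ and $q$, are bounded and Lipschitz in $q$. The same is then true of $b$ and $\tilde\sigma$.

\section{Standard Inequalities}
The BDG inequality and the Girsanov and Dambis--Dubins--Schwarz theorems can be found in \cite{RY}. It\^o's formula for the $r$th power of the norm gives the standard bound
\begin{equation}\label{zakai}
\Big\|\int_0^tX_sdW_s\Big\|_r\le\sqrt{rt}\,\sup_{s\le t}\|X_s\|_r,\qquad r\ge2 .
\end{equation}
We also use Lenglart's inequality \cite[Proposition IV.4.7]{RY}. Let $X\ge0$ and $G$ be continuous adapted processes starting at zero, with $G$ increasing. If $EX_\tau\le EG_\tau$ for all bounded stopping times $\tau$, then $E(X_\tau^*)^\vartheta\le3EG_\tau^\vartheta$ for all such $\tau$ and all $0<\vartheta\le1/2$.

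\section{A Strongly Damped Linear Equation}
The second estimate below is a version, for a random damping matrix, of known maximal inequalities \cite{GP,CvW}. Lenglart's inequality is used for this purpose in \cite{GP}.

\begin{lemma}\label{lem:linear}
Let $\Gamma,f_1,f_2$ be continuous and adapted, with $\xi\cdot\Gamma\xi\ge\lambda|\xi|^2$, and let
\begin{equation}\label{linear}
dX=\frac1m(-\Gamma X+f_1)dt+\frac1{\sqrt m}f_2dW .
\end{equation}
For $r\ge2$ and stopping times $\tau\le T$,
\begin{align*}
[X]_r&\le\|X_0\|_r+C_\lambda\big([f_1]_r+\sqrt r\,[f_2]_r\big),\\
\|X\|_{r,\tau}&\le\|X_0\|_r+C_{\lambda,T}\big(\|f_1\|_{r,\tau}+\sqrt{r+L}\,\|f_2\|_{r,\tau}\big).
\end{align*}
If $f_2=0$, then $|X_t|\le|X_0|+m^{-1}\int_0^te^{-\lambda(t-s)/m}|f_1(s)|ds$.
\end{lemma}
\begin{proof}
The last assertion is variation of constants, since the propagator from $s$ to $t$ has norm at most $e^{-\lambda(t-s)/m}$. By linearity it remains to treat $X_0=0$ and $f_1=0$. For $s\ge2$, It\^o's formula and the inequality $x^{s-2}y^2\le x^s+y^s$ give
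\[
d|X|^s\le\frac{\lambda s}{2m}\Big(-|X|^s+(s/\lambda)^{s/2}|f_2|^s\Big)dt+dM,
\]
where $M$ is a local martingale. Take $s=r$, multiply by $e^{\lambda rt/(2m)}$, localize, and take expectations. This gives $[X]_r\le\sqrt{r/\lambda}\,[f_2]_r$.

For the maximal bound take $s=2r+L$ and drop the negative term. Lenglart's inequality with $\vartheta=r/s$ gives
\[
\|X\|_{r,\tau}\le3^{1/r}\Big(\frac{\lambda sT}{2m}\Big)^{1/s}\sqrt{s/\lambda}\,\|f_2\|_{r,\tau}.
\]
Since $m^{-1/s}\le e$, this is the claimed estimate.
\end{proof}

\end{document}
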